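\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Optimal beat-wave generation of plasmons in\\ semiconductor plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
\noindent
We find the largest plasmon field that a laser pump of given peak intensity can excite in a narrow-gap semiconductor. The model is the one-dimensional fluid equation of Berezhiani and Mahajan, taken with damping and without expansion in the amplitude. An explicit phase modulation of two beams is proved optimal among all pump waveforms. It removes the relativistic saturation and leaves a collisional ceiling, for which we obtain two-sided bounds and sharp limiting formulas. For weak pumps we also find the minimal excitation time. Beyond a small amplitude, the optimal pump has two pulses in each plasma period. In an InSb example, its field is at least 3.3 times that of any steady wave driven by one pulse per period, a class that covers the steady states of phase-locked beat waves and of optimized pulse trains.

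\bigskip

The beat of two lasers drives a plasma wave that can accelerate particles~[1]. At a fixed beat frequency, the relativistic change of the electron mass detunes the wave and stops its growth at the Rosenbluth--Liu amplitude~[2]. Berezhiani and Mahajan~[3] showed that this physics is accessible at low intensity in narrow-gap semiconductors. There the Kane dispersion law~[4] has the relativistic form, with an effective mass $m_*$ and a limiting speed $c_*\ll c$.

Let us measure time in units of the inverse plasma frequency $\omega_{*e}^{-1}$, momentum in units of $m_*c_*$, and field in units of $E_0=m_*c_*\omega_{*e}/e$. Let $a^2$ be the peak squared quiver momentum, and let $\kappa=c_*/v_g$, where $v_g$ is the laser group velocity. For equal beams, the saturation field of Ref.~[3] is
\[
E_{\rm BM}=(8\kappa a^2/3)^{1/3}, \tag{1}
\]
or $4^{1/3}E_{\rm BM}$ at the best fixed detuning. In InSb, $\kappa\approx1/63$.

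Several ways past this kind of saturation are known for gaseous plasmas. Autoresonance keeps the beat locked to the wave by a chirp or a density gradient~[5]. Trains of square pulses can be matched to the nonlinear period~[6], and single pulses have been optimized at fixed energy and depletion length~[7]. A wave faster than the limiting electron speed cannot break, and its field grows without bound as the intensity is raised~[8]. The resonant schemes among these supply one pulse in each plasma period.

In solids, plasmons can also be amplified parametrically~[9]. Feinberg {\it et al.}~[10] treated a modulated effective mass in linear theory and showed that a piecewise constant modulation maximizes the gain. A linear theory cannot give the saturated amplitude. To our knowledge, the largest field attainable at a given intensity in the nonlinear, damped semiconductor plasma has not been determined.

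We determine it here, for every $0<\kappa<1$. Our main tool is comparison with a trajectory of maximal deviation, a method borrowed from control theory and familiar from the pumping of a swing~[11]. The new results are the optimal pump for the full wake equation, the value of the resulting ceiling, the minimal excitation time, and a bound on all steady one-pulse schemes. For a weak pump and a weak collision frequency $\nu$, the ceiling remains finite as $\kappa\to0$ once $a^2>2\pi\nu$, whereas (1) tends to zero.

We use the model of Ref.~[3]. A cold electron fluid moves in a fixed lattice, the pump is prescribed, and all quantities depend only on $\tau=t-z/v_g$. The pump enters through $I(\tau)=p_\perp^2$. We call it {\em admissible} if $I$ is piecewise continuous and $0\le I\le a^2$.

Two co-rotating circularly polarized beams of amplitude $a/2$ and relative phase $\theta(\tau)$ give $I=a^2\cos^2(\theta/2)$. Thus phase modulation of one beam produces any admissible waveform. The linearly polarized beams of Ref.~[3] give the same $I$ after averaging over the optical cycle, with $a^2=8|p_1|^2$.

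Let $p$ be the longitudinal momentum, $\gamma=(1+I+p^2)^{1/2}$ and $v=p/\gamma$, and let $n$ be the density in units of its background value. The continuity, Amp\`ere and momentum equations are
\[
n(1-\kappa v)=1,\qquad E'=nv,\qquad (p-\kappa\gamma)'=-E, \tag{2}
\]
where a prime denotes $d/d\tau$. Put $P=p-\kappa\gamma$, $W=\gamma-\kappa p$ and $\sigma=1-\kappa^2$. Then
\[
W=[P^2+\sigma(1+I)]^{1/2},\qquad \sigma p=P+\kappa W,\qquad \sigma\gamma=W+\kappa P. \tag{3}
\]
The normalized potential $\phi$ is given by $P=-\kappa(1+\phi)$. We include collisions by the term $\nu\phi'$, as proposed in Ref.~[3]. Since $nv=p/W$, we obtain
\[
P''+\nu P'+g(P,I)=0,\qquad
g=\frac{\partial\gamma}{\partial P}=\frac1\sigma\Big(\kappa+\frac PW\Big),\qquad E=-P', \tag{4}
\]
with $P(0)=-\kappa$ and $P'(0)=0$.

For $\nu=0$, this is Eq.~(13) of Ref.~[3]. The expansion that leads from it to (1) omits the product $\phi I$, which is larger than the retained driving term when $|\phi|>1$. We make no expansion. Because $g$ is bounded and Lipschitz in $P$, solutions exist for all time. The density $n=\gamma/W$ stays finite, so the wave never breaks.

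Let $\Gamma=(1+a^2)^{1/2}$. We assume throughout that $\nu^2\Gamma<4$. The force $g$ increases with $P$, since $\partial_Pg=(1+I)/W^3$. It vanishes at $P=-\kappa(1+I)^{1/2}$, where its slope is $(1+I)^{-1/2}$. Also $\partial_Ig=-P/(2W^3)$.

Subscripts 0 and 1 will denote values at $I=0$ and $I=a^2$. The extreme admissible forces are $\underline g=\min(g_0,g_1)$ and $\overline g=\max(g_0,g_1)$. Both increase with $P$, and their zeros are $-\kappa$ and $-\kappa\Gamma$, respectively. Consider the pump that is switched on at $\tau=0$ and then follows the rule
\[
I=a^2\ \ \hbox{while } PP'>0,\qquad I=0\ \ \hbox{while } PP'<0. \tag{5}
\]
It applies $\underline g$ when $P$ increases and $\overline g$ when $P$ decreases. In terms of the two beams, $\theta$ steps by $\pi$ at each switch. Finite rise times approximate this pump, because solutions depend continuously on $I$ in the $L^1$ norm.

As long as $P<0$, rule (5) gives the square-pulse train of Ref.~[6]. For $\kappa\ge1$, as in an ordinary gaseous plasma, $P$ is always negative. For $\kappa<1$ it can change sign, and the rule then inserts a second pulse in every period.

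By a {\em swing} we mean a maximal time interval on which $P'\ne0$. Each swing under rule (5) obeys an autonomous equation with a confining potential, and it ends in finite time. Otherwise $P$ would approach the equilibrium monotonically. This is impossible, because $\nu^2\Gamma<4$ makes the equilibrium a focus or a center.

The swing ends beyond its equilibrium. The turning points $q_0=-\kappa,q_1,q_2,\dots$ therefore satisfy $q_{2j+1}<-\kappa\Gamma$ and $q_{2j+2}>-\kappa$. For a swing from $q$ to $\tilde q$, of duration $t$ and with force $f=\underline g$ or $\overline g$, Liouville's formula gives
\[
\frac{d\tilde q}{dq}=e^{-\nu t}\,\frac{f(q)}{f(\tilde q)}<0. \tag{6}
\]
Since $q_2>q_0$, the even turning points increase and the odd ones decrease.

No other pump can do better. Take a rightward swing under rule (5) from $q$ to $\tilde q$, with speed $Y(P)$. Take also a rightward swing under any admissible pump, with speed $y(P)$, starting from rest at a point of $[q,\tilde q]$. By (4),
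\[
\frac{d}{dP}(y^2-Y^2)=-2\nu(y-Y)-2(g-\underline g). \tag{7}
\]
The right side is nonpositive wherever $y>Y$. Initially $y=0\le Y$, so $y\le Y$ throughout. The second swing cannot pass $\tilde q$, where $Y=0$ and every admissible force points back. The same argument with $\overline g$ applies to leftward swings.

Every motion from rest starts leftward, because $g\ge0$ for $P\ge-\kappa$. By induction, a motion that has reversed its direction $j$ times lies between $q_j$ and $q_{j+1}$. At each $P$, its field is no larger in magnitude than that of the corresponding swing under rule (5).

To see how far the optimal swings grow, introduce the wave energy
\[
H=\tfrac12E^2+\gamma(P,0)-1,\qquad H'=(g_0-g)P'-\nu E^2. \tag{8}
\]
The pump term in $H'$ is nonpositive when $PP'<0$. It is at most $\Delta(P)|P'|$ when $PP'>0$, where
\[
\Delta=\overline g-\underline g=\frac{a^2|P|}{W_0W_1(W_0+W_1)},\qquad
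Q\equiv\int_{-\infty}^{\infty}\Delta\,dP=\frac{2(\Gamma-1)}{\sqrt\sigma}. \tag{9}
\]
Under rule (5), the pump term equals $0$ and $\Delta|P'|$ in these two cases. The energy supplied in one period is thus less than $Q$.

A level curve $H=h$ is an undamped free wave with field amplitude $\sqrt{2h}$. Its turning points are $\pm p_h-\kappa\gamma_h$, where $\gamma_h=1+h$ and $p_h=(2h+h^2)^{1/2}$. At these points $W_0=\gamma_h\mp\kappa p_h$. Along the curve $\gamma$ is a function of $E$, so the area enclosed in the $(P,E)$ plane equals $|\oint p\,dE|$. Setting $E=\sqrt{2h}\sin\psi$, we find this area to be
\[
S(h)=8h\int_0^{\pi/2}\cos^2\psi\,\big(1+\tfrac12h\cos^2\psi\big)^{1/2}d\psi. \tag{10}
\]
We put $S=0$ for $h<0$. The free period is $T(h)=dS/dh$. The ratio $S/h$ increases from $2\pi$, and $S\simeq\frac43(2h)^{3/2}$ for large $h$. Concavity of the square root gives
\[
\tfrac14+\tfrac34(1+\tfrac12h)^{1/2}\le\frac{S(h)}{2\pi h}\le(1+\tfrac38h)^{1/2}. \tag{11}
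\]

If $\nu=0$, each optimal period gains at least $\int_{q_1}^{q_0}\Delta\,dP>0$. Hence $H\to\infty$, and the gain per period tends to $Q$.

If $\nu>0$, let $H_j$ be the energy at $q_{2j}$. Since $H_{j+1}>H_j$, the loss $\nu\int|E|\,|dP|$ in the intervening period is less than $Q$. It follows that $H\ge H_j-Q$ during that period, so the loss is at least $\nu S(H_j-Q)$. The energies $H_j$ are therefore bounded. The turning points converge to limits $P_-$ and $P_+$, and the swings converge to a closed orbit $C$ of rule (5).

By (7), every admissible swing that starts in $[P_-,P_+]$ stays inside $C$. A motion could leave this interval only from rest at one of its ends, and there all admissible forces point inward. We have proved the following.

{\em Rule (5) is optimal on every swing. Without collisions there is no saturation: after $N$ periods the peak field satisfies $E^2\simeq2QN$. With collisions, every admissible motion stays inside $C$, and $E_*=\max_C|E|$ is the least upper bound of the field over all pumps and all times.}

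We now evaluate $E_*$. Since $W_0\le W_1\le\Gamma W_0$, the function $\Delta$ lies between $\rho a^2|P|/(2W_0^3)$ and $a^2|P|/(2W_0^3)$, where $\rho=2/[\Gamma(\Gamma+1)]$. Let $G(h)$ be the integral of $|P|/(2W_0^3)$ between the turning points of the level curve $H=h$. Using $d(1/W_0)=-P\,dP/W_0^3$, we obtain
\[
G(h)=\begin{cases}
\dfrac{\kappa p_h}{1+\sigma p_h^2}, & p_h\le\kappa\gamma_h,\\[3mm]
\dfrac1{\sqrt\sigma}-\dfrac{\gamma_h}{1+\sigma p_h^2}, & p_h\ge\kappa\gamma_h.
\end{cases} \tag{12}
\]
The second branch is the one with two pulses per period.

The ratio $G/h$ decreases from $\infty$ to $0$ and has a negative derivative. On the first branch this follows from $p_h/h=(1+2/h)^{1/2}$. On the second, put $x=\sqrt\sigma\gamma_h\ge1$. Then $\sqrt\sigma\,G=1-x/(x^2+\kappa^2)$, and
\[
\sqrt\sigma\,h\frac{dG}{dh}=\frac{(x-\sqrt\sigma)(x^2-\kappa^2)}{(x^2+\kappa^2)^2}
\le\frac{x-\sqrt\sigma}{x^2+\kappa^2}.
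\]
Consequently
\[
\sqrt\sigma\Big(G-h\frac{dG}{dh}\Big)\ge\frac{(x-1)^2+\sqrt\sigma-\sigma}{x^2+\kappa^2}>0 .
\]

Let $h$ and $k$ be the largest and smallest values of $H$ on $C$. The loss $L$ per period is $\nu$ times the area inside $C$. It equals the gain $\int_{P_-}^{P_+}\Delta\,dP$. The orbit surrounds the rest point and lies between the level curves $H=k$ and $H=h$. Hence
\[
\nu S(k)\le L\le\nu S(h),\qquad \rho a^2G(k)\le L\le a^2G(h),\qquad h-k\le L. \tag{13}
\]
Moreover $k\le E_*^2/2\le h$, because $H=E^2/2$ where $C$ crosses $P=-\kappa$.

Since $G/h$ decreases, $G(k)\ge(k/h)G(h)$. Thus (13) gives $L\ge\rho a^2G(h)(1-L/h)$. Combining this with $L\le\nu S(h)$, we find
\[
\frac{h}{\nu S(h)}-\frac{h}{\rho a^2G(h)}\le1. \tag{14}
\]
On the other hand, (13) gives $k\ge h-a^2G(h)$, and so
\[
\nu S\big(h-a^2G(h)\big)\le a^2G(h). \tag{15}
\]

The left side of (14) decreases with $h$, from $1/(2\pi\nu)$ to $-\infty$. For $2\pi\nu<1$, inequality (14) therefore says that $h\ge h_1$, where $h_1$ is the unique point of equality. After division by $h$, the left side of (15) is nondecreasing and the right side is decreasing. So (15) says that $h\le h_2$, where $h_2$ is its unique point of equality. Finally, $h-a^2G(h)$ increases wherever it is positive. {\em For $0<2\pi\nu<1$ and any pump strength, the ceiling satisfies}
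\[
h_1-a^2G(h_1)\le\tfrac12E_*^2\le h_2. \tag{16}
\]

Two limits give sharp formulas. In the {\em weak limit}, $a^2$ and $\nu$ tend to zero with $\Lambda=a^2/\nu$ and $\kappa$ fixed. Then $\rho\to1$, and both sides of (16) tend to the same value. We obtain
\[
E_*\to\sqrt{2h_*},\qquad\hbox{where } h_* \hbox{ is the unique positive root of } S(h)=\Lambda G(h). \tag{17}
\]
If instead $\nu\to0$ at fixed $a$, then $h_1\to\infty$ while $h-k\le Q$. So $L\to Q$ and $\nu S(h)\to Q$, which gives
\[
E_*\simeq\left[\frac{3\,(\sqrt{1+a^2}-1)}{2\nu\sqrt{1-\kappa^2}}\right]^{1/3}. \tag{18}
\]
This cube-root law takes the place of (1). The small factor $\kappa$ has disappeared, and only collisions limit the field.

Equation (17) develops a threshold as $\kappa\to0$. For small $E=\sqrt{2h}$ we have $S\simeq\pi E^2$, while $G\simeq\kappa E$ for $E\le\kappa$ and $G\simeq(E^2+\kappa^2)/2$ for $E\ge\kappa$. At fixed $h$ we have $G\to h/(1+h)$. Therefore
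\[
E_*\simeq\begin{cases}
\kappa\Lambda/\pi, & \Lambda\le\pi,\\
\kappa\,[\Lambda/(2\pi-\Lambda)]^{1/2}, & \pi\le\Lambda<2\pi,\\
\sqrt{2h}\ \hbox{ with }\ (1+h)S(h)/h=\Lambda, & \Lambda>2\pi.
\end{cases} \tag{19}
\]
The threshold $\Lambda=2\pi$ agrees with the linear growth rate for square modulation in Ref.~[10]. Here the beat force supplies the seed, and (19) gives the amplitude that is finally reached.

The same functions determine the excitation time. Let $\tau_{\min}(h)$ be the infimum, over admissible pumps, of the time needed to reach $H=h<h_*$. We work in the weak limit and also allow $\nu=0$, for which $\Lambda=h_*=\infty$.

Fix a small $\eta>0$. While $\eta\le H\le h$, Eq.~(4) differs from the free equation by $O(a^2)$, uniformly in the pump. By Gronwall's inequality, each revolution stays within $O(a^2)$ of a free orbit. It has two turning points and lasts $T(H)+O(a^2)$. By (8) and (9), it raises $H$ by at most $a^2G(H)-\nu S(H)+O(a^4)$, with equality for rule (5). Sum over the revolutions after the last passage through $H=\eta$. This gives the lower bound
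\[
a^2\tau\ge\int_\eta^h\frac{T(s)\,ds}{G(s)-S(s)/\Lambda}-o(1),
\]
and rule (5) attains it for the passage from $\eta$ to $h$.

It remains to bound the time spent below $\eta$ under rule (5). Consider a period there, and put $\ell=q_{2j}-q_{2j+1}$. The motion is nearly harmonic, so the period has bounded duration and $H=O(\ell^2)$ throughout. Its gain is at least a constant times $a^2\ell$, since $\Delta/a^2$ is bounded below near $P=-\kappa$. Its loss is $O(a^2\ell^2)$. Hence $\sqrt H$ rises by at least a constant times $a^2$ per period, and the initial stage lasts $O(\sqrt\eta/a^2)$. Letting $\eta\to0$ after the weak limit, we conclude that {\em the minimal time satisfies}
\[
a^2\tau_{\min}(h)\to\int_0^h\frac{T(s)\,ds}{G(s)-S(s)/\Lambda}. \tag{20}
\]
Above threshold, and for $\kappa\ll E\ll1$, this gives to logarithmic accuracy
\[
\tau_{\min}\simeq\frac{4\pi\ln(E/\kappa)}{a^2-2\pi\nu}. \tag{21}
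\]

Although (5) is written as a feedback rule, its switching times can be calculated in advance. Suppose that the pump belonging to $C$ is applied as a fixed periodic function of time, with period $T_C$. Between switches, $P'$ solves the linearized equation. At $P=0$ the force is continuous. At a turning point $P'=0$ and $P''$ jumps, so the coefficient of $P'$ in a linearized solution is multiplied by the ratio of the forces before and after the switch. Together with Liouville's formula, this gives the Floquet multipliers
\[
\mu_1=\frac{\overline g(P_-)}{\underline g(P_-)}\,\frac{\underline g(P_+)}{\overline g(P_+)},
\qquad \mu_2=\frac{e^{-\nu T_C}}{\mu_1}. \tag{22}
\]

We have $0<\mu_1<1$, because $\underline g(P_-)<\overline g(P_-)<0$ and $0<\underline g(P_+)\le\overline g(P_+)$. By (6), $\mu_2$ is the slope of the map $q_{2j}\mapsto q_{2j+2}$ at $P_+$. The iterates increase to $P_+$, so $\mu_2\le1$.

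In the weak limit, the turning points of a level curve move with $h$ at the rates $1/g_0$. Hence
\[
-\ln\mu_1\simeq\sum_\pm\frac{\Delta(P_\pm)}{|g_0(P_\pm)|}\simeq a^2\frac{dG}{dh},
\qquad
\frac{\ln\mu_2}{\nu}\to\Lambda\frac{dG}{dh}-\frac{dS}{dh},
\]
with the derivatives taken at $h_*$. The last quantity is negative, since $S/G$ has a positive derivative. {\em Near the weak limit, the largest wave is thus an asymptotically stable solution of (4) without any feedback.}

Let us compare these results with the earlier schemes. The envelope equation of Ref.~[3], with damping and an arbitrary chirp, implies that the field amplitude grows at a rate no greater than $\kappa a^2/8-\nu E/2$. Within that approximation, even perfect autoresonance obeys
\[
E\le\frac{\kappa a^2}{4\nu},\qquad \tau\ge\frac{8E}{\kappa a^2}. \tag{23}
\]
Above threshold, (19) exceeds the first bound by a factor of order $1/\kappa$. Equation (21) replaces a time proportional to $1/\kappa$ by one proportional to $\ln(1/\kappa)$.

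For steady waves, the comparison can be made without an envelope approximation. Consider any periodic solution of (4) with two swings per period, driven by a pump that rises once and falls once in each period. The pulse shape and the period are arbitrary. Let $h$, $k$ and $L$ have the same meanings as before. Equations (8) and (9) still give $k\ge h-a^2G(h)$.

If the orbit does not surround the rest point, it has a turning point in $[-\kappa\Gamma,-\kappa]$. Then $k\le\kappa^2(\Gamma-1)^2/2$, and the wave is negligible for our comparison. Otherwise $L\ge\nu S(k)$. Now
\[
d\big[\tfrac12E^2+\gamma(P,I)\big]=\frac{dI}{2W}-\nu E^2d\tau,
\]
so $L=\oint dI/(2W)$. Each value of $I$ is crossed at most once in each direction, and $|P|\le P_m=p_h+\kappa\gamma_h$. Therefore
\[
L\le\frac12\int_0^{a^2}\left[\frac1{W(0,I)}-\frac1{W(P_m,I)}\right]dI
\le a^2\int_0^{P_m}\frac{P\,dP}{2W_0^3}.
\]
{\em Every such steady one-pulse wave thus satisfies}
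\[
\nu S\big(h-a^2G(h)\big)\le a^2G_1(h),\qquad
G_1=\frac12\left(\frac1{\sqrt\sigma}-\frac1{\gamma_h+\kappa p_h}\right). \tag{24}
\]

The function $G_1$ is positive and concave, so $G_1/h$ decreases. Like (15), inequality (24) is then an upper bound on $h$. In the weak limit it becomes $S\le\Lambda G_1$. For small $\kappa$ and $E$ we have $G_1\simeq(E+\kappa)^2/4$. For $\Lambda<4\pi$, to leading order in $\kappa$, this gives
\[
E\le\frac{\kappa}{(4\pi/\Lambda)^{1/2}-1}. \tag{25}
\]
In the range $2\pi<\Lambda<4\pi$, rule (5) therefore surpasses every steady one-pulse scheme by a factor of order $1/\kappa$. For $\Lambda>4\pi$ we use $G_1\to G/2$ as $\kappa\to0$. Such a scheme then needs at least twice the peak intensity to match rule (5).

As an illustration, take the $n$-InSb parameters of Ref.~[3]: $m_*=m_e/74$, $c_*=c/253$, $v_g=c/4$, $\omega_{*e}=3.5\cdot10^{12}\,{\rm s}^{-1}$ and $\nu=0.01$. Then $\kappa=0.0158$ and $E_0=3.19\,$kV/cm. We choose $a^2=0.1$, a weaker pump than the one used there, so that $\Lambda=10$ and $\rho=0.9307$. The optimal pulses last about half a picosecond. Three substitutions, using (11) and (12), settle the comparison.

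At $h=0.30$ we have $G=0.2308$, and the left side of (14) exceeds $1.1$. Hence $h_1>0.30$. At $h=0.56$ the left side of (15) exceeds $0.03597$, while the right side is $0.03590$. Hence $h_2<0.56$. By (16),
\[
0.744<E_*<1.06, \tag{26}
\]
so the ceiling lies between $2.3$ and $3.4\,$kV/cm. The limiting law (17) gives $0.97$.

At $h=0.025$ the left side of (24) exceeds $1.41\cdot10^{-3}$, while the right side is below $1.40\cdot10^{-3}$. Every steady one-pulse wave therefore has $|E|<0.224$, or about $0.7\,$kV/cm. The optimum is larger by a factor of at least $3.3$.

For the same pump, formula (1) with the best detuning gives $0.26$, even though it ignores collisions. With collisions and any chirp, (23) gives $0.040$, which is smaller than (26) by a factor of more than $18$. We have compared with the formulas of Ref.~[3] because they give a larger field than the $120\,$V/cm quoted in its numerical example.

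These statements concern the model (4). It omits pump evolution, heating, and plasmons that do not travel with the pump, although the latter can also be amplified parametrically~[10]. In the example, the oscillation energy is at most about $0.06\,$eV. This is well below the band gap but above the optical phonon energy, so a constant $\nu=0.01$ is optimistic. Similarly, the unbounded growth at $\nu=0$ and the law (18) are physical only while the two-band description holds.

We have shown that, within this model, relativistic saturation can be removed by modulating the phase of one of the two beams. The ceiling that remains is set by collisions, and no waveform of the same peak intensity can exceed it. The change from one optimal pulse per period to two, and the steep rise of the field near $a^2=2\pi\nu$, are predictions that a semiconductor experiment could test.

\bigskip
\centerline{REFERENCES}
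\begin{description}
\item{[1]} T. Tajima and J.M. Dawson, Phys. Rev. Lett. {\bf 43} (1979) 267.
\item{[2]} M.N. Rosenbluth and C.S. Liu, Phys. Rev. Lett. {\bf 29} (1972) 701.
\item{[3]} V.I. Berezhiani and S.M. Mahajan, arXiv:cond-mat/9604020; Phys. Rev. B {\bf 55} (1997) 9247. Equation numbers refer to the preprint.
\item{[4]} E.O. Kane, J. Phys. Chem. Solids {\bf 1} (1957) 249.
\item{[5]} M. Deutsch, B. Meerson, and J.E. Golub, Phys. Fluids B {\bf 3} (1991) 1773;\\
R.R. Lindberg, A.E. Charman, J.S. Wurtele, and L. Friedland, Phys. Rev. Lett. {\bf 93} (2004) 055001;\\
M. Luo, C. Riconda, A. Grassi, N. Wang, J.S. Wurtele, I. Pusztai, and T. F\"ul\"op, arXiv:2603.14570.
\item{[6]} D. Umstadter, E. Esarey, and J. Kim, Phys. Rev. Lett. {\bf 72} (1994) 1224;\\
S. Dalla and M. Lontano, Phys. Rev. E {\bf 49} (1994) R1819;\\
D. Umstadter {\it et al.}, Phys. Rev. E {\bf 51} (1995) 3484.
\item{[7]} A. Spitkovsky and P. Chen, arXiv:physics/0008026.
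\item{[8]} J.P. Palastro {\it et al.}, arXiv:2008.09160.
\item{[9]} J.I. Gersten and N. Tzoar, Phys. Rev. Lett. {\bf 27} (1971) 1650;\\
A. Salandrino, Phys. Rev. B {\bf 97} (2018) 081401.
\item{[10]} J. Feinberg, D.E. Fernandes, B. Shapiro, and M.G. Silveirinha, arXiv:2407.19958.
\item{[11]} H. Gonz\'alez, Electron. J. Differential Equations {\bf 2011}, No.~133;\\
V.V. Aleksandrov, D.I. Bugrov, V.N. Zhermolenko, and I.S. Konovalenko, Vestnik Moskov. Univ. Ser.~1 Mat. Mekh. (2021), No.~1, 67;\\
B. Piccoli and J. Kulkarni, IEEE Control Systems Magazine {\bf 25}, No.~4 (2005) 48.
\end{description}

\end{document}
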